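\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TAP}{F_{\mathrm{TAP}}}
\newcommand{\Plef}{\mathrm{Plef}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

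\begin{document}

\title[TAP variational principle for multiple spherical spin glasses]{TAP variational principle for constrained multiple spherical spin glasses with arbitrary interactions and sublinearly many replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belius, Fr\"ober and Ko proved a Thouless--Anderson--Palmer (TAP) variational principle for a fixed number of spherical $2$-spin replicas with constrained overlaps. We prove such a principle for all mixed $p$-spin interactions, convex or not, at all temperatures and external fields. The TAP free energy has the classical Onsager term and is maximized under an explicit Plefka condition. The number $n$ of replicas may grow with the dimension $N$, and the error is at most a power of $n/N$, uniformly in the constraint. The range $n=o(N)$ is optimal. The proof uses neither a Parisi formula nor eigenvalue asymptotics.
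\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $n$ spherical spin configurations that share their disorder and have prescribed mutual overlaps, as in \cite{FPV,PT}. For fixed $n$ and the Sherrington--Kirkpatrick (SK, or $2$-spin) interaction, Belius, Fr\"ober and Ko \cite[Theorem 1.1]{BFK} showed that the free energy is the maximum of a TAP free energy \cite{TAP} over the magnetizations that satisfy a Plefka condition \cite{Plefka}. Their upper bound diagonalizes the Hamiltonian, and they leave other models for future work. We remove the restriction to $2$-spin interactions and let $n$ be any sequence with $n=o(N)$.

Let us define the model. We write $A\cdot B=\Tr AB^\T$, and $|A|$, $\|A\|$, $\|A\|_1$ for the Frobenius, operator and trace norms. Symmetric matrices carry the Loewner order. A \emph{mixture} is a polynomial on $n\times n$ matrices of the form
\[
\xi(A)=\sum_{p=2}^P C_p\cdot A^{\otimes p},\qquad C_p\in\R^{n^p\times n^p}\text{ positive semi-definite}.
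\]
A configuration is a matrix $\sigma\in\R^{n\times N}$ whose rows $\sigma^1,\dots,\sigma^n$ are the replicas. With independent standard Gaussian vectors $J_{p,i}\in\R^{n^p}$, the Hamiltonian is
\[
H_N(\sigma)=\sqrt N\sum_{p=2}^P\sum_{i\in[N]^p}\sum_{k\in[n]^p}(C_p^{1/2}J_{p,i})_k\,\sigma^{k_1}_{i_1}\cdots\sigma^{k_p}_{i_p},
\qquad \E H_N(\sigma)H_N(\tau)=N\xi(\sigma\tau^\T).
\]
The main example is the multiple mixed $p$-spin model
\begin{equation}\label{eq:example}
H_N(\sigma)=\sum_{k=1}^n\sum_{p=2}^P\beta_{p,k}H_{N,p}(\sigma^k),\qquad \xi(A)=\sum_{p=2}^P\beta_p^\T A^{\odot p}\beta_p,
\end{equation}
where $H_{N,p}(x)=\sqrt N\,J_p\cdot x^{\otimes p}$ for independent standard Gaussian tensors $J_p$, and $\odot$ denotes entrywise powers. The model of \cite{BFK} is the case $P=2$.

Let $h\in\R^{n\times N}$ be the external field and put $f(\sigma)=H_N(\sigma)+Nh\cdot\sigma$. Let $Q$ be a positive definite $n\times n$ matrix with unit diagonal, and let $\mu_Q$ be the rotation invariant probability measure on $\{\sigma:\sigma\sigma^\T=Q\}$. The free energy per replica is
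\[
F_N=\frac1{nN}\log Z_N,\qquad Z_N=(\det Q)^{N/2}\int e^{f}\,d\mu_Q .
\]
The prefactor accounts for the volume of the constraint.

For a magnetization $m\in\R^{n\times N}$ we always write $q=mm^\T$ and $D=Q-q$. Let
\[
\xi_q(A)=\xi(q+A)-\xi(q)-\nabla\xi(q)\cdot A,\qquad
\cI_D(A)=-\Tr(D^{-1}A)-\log\det(I-D^{-1}A).
\]
For $q<Q$ the TAP free energy is
\[
\TAP(m)=\frac N2\log\det D+f(m)+\frac N2\,\xi_q(D),
\]
and Plefka's condition is membership of the set
\begin{equation}\label{eq:plef}
\Plef=\big\{m:\ q<Q\ \text{ and }\ \xi_q(A)\le\cI_D(A)\text{ for all }0\le A<D\big\}.
\end{equation}
Equivalently, the function $\phi(x)=\xi(x)+\log\det(Q-x)$ lies below its tangent plane at $q$ on $\{x:q\le x<Q\}$.

When $n$ grows, the temperatures and the field must be normalized. Let
\[
\cR(Q)=\{Q^{1/2}RQ^{1/2}:\|R\|\le1\},\qquad \Lambda=\frac1{N\sqrt n}\sup_{mm^\T\le Q}|\nabla f(m)|.
\]
We call the model \emph{$L$-regular} if
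\begin{equation}\label{eq:regular}
|\nabla^2\xi(R)[B,B']|\le L|B||B'|\quad\text{for all }R\in\cR(Q)\text{ and all }B,B',\qquad \E\Lambda^2\le L^2 .
\end{equation}
For fixed $n$, every mixture and every bounded field give an $L$-regular model with $L$ independent of $N$. The model \eqref{eq:example} is regular uniformly in $n$, $N$, $P$ and $Q$ as soon as
\begin{equation}\label{eq:bounded}
\sum_pp^2\max_k|\beta_{p,k}|\le b,\qquad |h|\le b\sqrt n
\end{equation}
for a constant $b$ (see Lemma \ref{lem:regular}). Our main result is the following.

\begin{theorem}[TAP variational principle]\label{thm:main}
For every $L\ge1$ there is a constant $C$ such that every $L$-regular model with $N\ge Cn$ satisfies
\[
\E\Big|F_N-\sup_{m\in\Plef}\frac1{nN}\TAP(m)\Big|\le C\Big(\frac nN\Big)^{1/224}.
\]
\end{theorem}

The mixture need not be convex, and no bound on $\|Q\|$ or $\|Q^{-1}\|$ is assumed. The next result shows that the range of $n$ cannot be enlarged, and that Plefka's condition cannot be relaxed at $m=0$.

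\begin{proposition}[Optimality]\label{prop:optimal}
Let $h=0$.
\begin{enumerate}
\item[(a)] In the SK model with $Q=I$ and all inverse temperatures equal to $\beta\in(0,1/\sqrt2]$,
\[
\E\Big[\sup_{m\in\Plef}\frac1{nN}\TAP(m)-F_N\Big]\ge\frac{\beta^2}2\,\frac nN\qquad\text{for all }n\le N.
\]
\item[(b)] Fix $n$, $\xi$ and $Q$. If $0\notin\Plef$, then $\liminf_{N\to\infty}\E\big[\frac1{nN}\TAP(0)-F_N\big]>0$.
\end{enumerate}
\end{proposition}

For fixed $n$ the theorem can be stated with the thickened constraint of \cite{BFK}. Let $d\sigma$ be the product of the uniform measures on $n$ unit spheres, and let $Q_\eps$ be the set where $\max_{k,l}|(\sigma\sigma^\T-Q)_{kl}|\le\eps$.

\begin{corollary}\label{cor:thick}
For fixed $n$, $\xi$, $Q$ and $|h|$ bounded in $N$,
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\E\Big|\frac1N\log\int_{Q_\eps}e^{f}d\sigma-\sup_{m\in\Plef}\frac1N\TAP(m)\Big|=0 .
\]
\end{corollary}

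\begin{remark}\label{rem:SK}
In the SK model with $\boldsymbol\beta=\operatorname{diag}(\beta_1,\dots,\beta_n)\ge0$ one has $\xi_q(A)=\beta^\T A^{\odot2}\beta=\Tr(\boldsymbol\beta A\boldsymbol\beta A^\T)$. Put $A=D^{1/2}BD^{1/2}$. Then $\cI_D(A)\ge\frac12|B|^2$, with ratio tending to one as $B\to0$. Moreover $\xi_q(A)\le\|D^{1/2}\boldsymbol\beta D^{1/2}\|^2|B|^2$, with equality for a suitable $B\ge0$ of rank one. So \eqref{eq:plef} reduces to $\|\boldsymbol\beta^{1/2}D\boldsymbol\beta^{1/2}\|\le1/\sqrt2$, and Corollary \ref{cor:thick} contains \cite[Theorem 1.1]{BFK}. Beyond quadratic mixtures the second order condition at $A=0$ is not enough. For a pure $p$-spin model with $p\ge3$ it holds at $m=0$ at every temperature, while Proposition \ref{prop:optimal}(b) applies at low temperature.
\end{remark}

\begin{remark}
Under \eqref{eq:bounded}, Theorem \ref{thm:main} also holds for \eqref{eq:example} with $P=\infty$. Indeed, at fixed $N$ the truncated Hamiltonians and TAP free energies converge uniformly almost surely. The truncated Plefka sets are closed in $\{q<Q\}$ and decrease to $\Plef$, and $\TAP\to-\infty$ as $\det D\to0$. Hence the suprema converge, and Fatou's lemma applies.
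\end{remark}

\subsection{Discussion}
For one replica and $2$-spin interactions the TAP variational principle is due to Belius and Kistler \cite{BK}. Belius, Briend and Fomichov \cite{BBF} recently extended it to general interaction matrices. For mixed interactions and one replica, Belius \cite{Belius} proved a TAP upper bound without a Plefka condition, and Subag \cite{Subag1} proved a generalized TAP representation at multi-samplable overlaps; see \cite{CPS} for Ising spins. When $n=1$, condition \eqref{eq:plef} is Talagrand's criterion \cite{Talagrand} for the recentered model to be at high temperature, so in that case Theorem \ref{thm:main} is close to what \cite{Subag1} and the Parisi formula give. In \cite{Subag2} Subag treated multi-species spherical models, which have one scalar overlap per species. There the Onsager term is obtained at a maximal multi-samplable overlap, which is defined through the Gibbs measure, under a convergence assumption.

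For constrained multiple models with fixed $n$, Parisi type formulas were proved for even interactions in \cite{PT,Ko}, and for non-convex mixtures by H.-B. Chen \cite{Chen}, who also works with the exact constraint. For $n=o(N)$, Husson and Ko \cite{HK} computed the free energy of the SK model without external field using spherical integrals. To our knowledge no TAP principle for the constrained multiple model was known beyond the SK interaction, or for unbounded $n$.

We have not optimized the exponent $1/224$. By Proposition \ref{prop:optimal} it cannot exceed $1$, and we do not determine the best value. We also do not evaluate the supremum of $\TAP$, which is a ground state problem.

\subsection{Outline of proof}
As in \cite{BK,BFK}, we recenter the Hamiltonian at $m$ and restrict to directions orthogonal to the effective field. What remains is a model without external field, with mixture $\xi_q$ and constraint $D$. Its annealed free energy is the Onsager term.

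In Section \ref{sec:lower} we show that under Plefka's condition the quenched free energy of this model is also the Onsager term. We replace the second moment method, which in general misses the threshold, by a comparison with the planted model, as is done for one replica in \cite{JLM}. The planted model is analyzed through tangent planes of a convex function, an idea of Chen, Mourrat and Xia \cite{CMX}. A weak side observation makes its overlap concentrate, in the spirit of \cite{Barbier}. A lower tail estimate then permits a union bound over $m$.

In Section \ref{sec:upper} we add to the Gibbs variational problem a small reward for the squared norm of the barycenter. The optimizer has a small covariance, so independent samples from it are nearly orthogonal after centering. Following Subag \cite{Subag1}, the free energy of many orthogonal copies concentrates uniformly in $m$, which gives an upper bound by $\TAP(m)$ at some $m$. It remains to locate this $m$, the step done with the Hessian in \cite{BK,BFK}. By optimality, the recentered model at $m$ gains almost nothing from the reward. The logarithmic Sobolev inequality turns this into the statement that $m$ is close to $\Plef$.

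Section \ref{sec:last} proves Proposition \ref{prop:optimal} and Corollary \ref{cor:thick}.

\section{Preliminaries}

Constants $C$ depend only on $L$ and may change between occurrences. We put $\alpha=n/N$ and assume in Sections 2--4 that $\alpha$ is smaller than a suitable constant. The set $\{m:q\le Q\}$ is convex and lies in the ball $|m|^2\le n$, and $f$ is $\Lambda N\sqrt n$-Lipschitz on it.

\begin{lemma}\label{lem:regular}
Under \eqref{eq:bounded} the model \eqref{eq:example} is $L$-regular with $L=L(b)$. For fixed $n$ and $\xi$ and bounded $|h|$, the model is $L$-regular with $L$ independent of $N$. In both cases the gradient bound holds on the whole product of unit balls.
\end{lemma}
\begin{proof}
Matrices in $\cR(Q)$ have entries in $[-1,1]$. For \eqref{eq:example} the Hessian of $\xi$ is thus diagonal with entries at most $b^2$ in modulus. For unit vectors, $|\bigotimes_jx_j-\bigotimes_jy_j|^2\le\sum_j|x_j-y_j|^2$. By the Sudakov--Fernique inequality and Gaussian concentration, the injective norm of $J_p$ therefore has $L^2$-norm at most $2p\sqrt N$. Hence $\sup_{|x|\le1}|\nabla H_{N,p}(x)|$ has $L^2$-norm at most $2p^2N$, which gives the first claim. For fixed $n$ and $\xi$ the Hamiltonian is a fixed linear combination of multilinear forms in such tensors, and the same bound applies.
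\end{proof}

\subsection{Gaussian estimates}
We write $\KL$ for relative entropy, and identify a random variable with its law inside $\KL$. If $\gamma$ is Gaussian with identity covariance, Talagrand's transport inequality and the logarithmic Sobolev inequality \cite{Ledoux} state that
\begin{equation}\label{eq:LSI}
W_2(\rho,\gamma)^2\le2\KL(\rho|\gamma)\le\int\Big|\nabla\log\frac{d\rho}{d\gamma}\Big|^2d\rho .
\end{equation}
A centered $b$-Lipschitz function under $\gamma$ is sub-Gaussian with variance proxy $b^2$. The maximum of $M$ such variables, however dependent, has mean at most $b\sqrt{2\log M}$. For a smooth convex Lipschitz function $g$ we also have the known lower tail bound (cf.\ \cite{BG})
\begin{equation}\label{eq:convextail}
\P(g\le\E g-u)\le\exp\Big(-\frac{u^2}{2\E|\nabla g|^2}\Big).
\end{equation}
To see it, couple $x\sim\gamma$ optimally with $x'$ drawn from $\gamma$ conditioned on this event. Then use $u\le\E[g(x)-g(x')]\le\E\nabla g(x)\cdot(x-x')$ and \eqref{eq:LSI}.

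For a random vector $U$ and an independent standard Gaussian vector $W$, let $\cK(U)=\KL(U+W|W)$. Suppose that $T$ has Gaussian tails, and let $U(s)=(\sqrt{s_i}\,T_i)_i$ for $s_i\ge0$ and $Y=U(s)+W$. Then $\cK(U(s))$ equals $\frac12\E|U(s)|^2$ minus the mutual information of $T$ and $Y$. The formulas of \cite{GSV,PP} for the derivatives of the mutual information read
\begin{equation}\label{eq:IMMSE}
\partial_{s_i}\cK(U(s))=\tfrac12\E\big[\E[T_i|Y]^2\big],\qquad
\partial_{s_i}\partial_{s_j}\cK(U(s))=\tfrac12\E\big[\operatorname{Cov}(T_i,T_j|Y)^2\big].
\end{equation}
By the Schur product theorem $\cK(U(s))$ is convex in $s$. Take $T=(U,V)$ and evaluate the tangent plane at $s=(1,0)$ in the point $s=(0,1)$. This gives
\begin{equation}\label{eq:tangent}
2\cK(V)-2\cK(U)\ge\E\big|\E[V|U+W]\big|^2-\E\big|\E[U|U+W]\big|^2 .
\end{equation}

\subsection{Matrices and nets}
For $X$ of full row rank let $\pi(X)=(XX^\T)^{-1/2}X$. The Powers--St\o rmer inequality \cite{PS} says that $|A^{1/2}-B^{1/2}|^2\le\|A-B\|_1$ for $A,B\ge0$. With H\"older's inequality we get
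\begin{equation}\label{eq:polar}
|X-B^{1/2}\pi(X)|^2\le\|XX^\T-B\|_1,\qquad \|XX^\T-X'X'^\T\|_1\le(|X|+|X'|)\,|X-X'|.
\end{equation}
If the law of $X$ is invariant under right multiplication by orthogonal matrices, then $\pi(X)$ is uniform on the matrices with orthonormal rows and independent of $XX^\T$. Let $G$ be $r\times d$, $r\le d$, with independent $N(0,1/d)$ entries, and let $S=GG^\T$. Since $\E(S-I)^2=\frac{r+1}dI$ and $(\sqrt x-1)^2\le(x-1)^2$, invariance gives
\begin{equation}\label{eq:wishart}
\E S^{1/2}=cI,\qquad \E(S^{1/2}-I)^2=2(1-c)I,\qquad 0<1-c\le r/d .
\end{equation}
For $(r,d)=(n,N)$ let $\gamma_{x,B}$ be the law of $x+B^{1/2}G$. If $\E XX^\T=Q$ and $\E(X-x)(X-x)^\T=B>0$, the quadratic terms of the two Gaussian log-densities have the same mean. Therefore
\begin{equation}\label{eq:entropy}
\KL(X|\gamma_{0,Q})=\KL(X|\gamma_{x,B})+\frac N2\log\frac{\det Q}{\det B}.
\end{equation}

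Let $\varphi$ be bounded above on a subset $T$ of $\{|m|^2\le n\}$. Cover this ball by at most $(5/\sqrt\alpha)^{nN}$ balls of diameter $\sqrt{\alpha n}$, and pick a near maximizer of $\varphi$ in each non-empty intersection with $T$. We call the resulting set $\cN\subset T$ a \emph{$\varphi$-net}. It satisfies $\log|\cN|\le CnN\log(1/\alpha)$, and every $m\in T$ has an $m'\in\cN$ with
\begin{equation}\label{eq:net}
|m-m'|\le\sqrt{\alpha n},\qquad\varphi(m')\ge\varphi(m)-1 .
\end{equation}

\subsection{Recentering}\label{sec:recenter}
Expanding $(q+A)^{\otimes p}$ and contracting $C_p$ with the factors $q$ shows that $\xi_q$ is a mixture for $q\ge0$. For $A,B\ge0$,
\begin{equation}\label{eq:threeterms}
\xi_q(A+B)=\xi_q(A)+\nabla\xi_q(A)\cdot B+\xi_{q+A}(B),
\end{equation}
and all three terms are non-negative, being pairings of positive semi-definite matrices. In particular the symmetric matrix $\nabla\xi_q(A)$ is positive semi-definite. For $q<Q$ the matrix $Q^{-1/2}(q^{1/2},D^{1/2})$ has orthonormal rows, so $q+\cR(D)\subset\cR(Q)$. Thus the Hessian of $\xi_q$ is bounded by $L$ on $\cR(D)$, and $|\xi_q(A)|\le\frac L2|A|^2$ there.

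Fix $m$ with $q<Q$. For $\eta$ with $\eta m^\T=0$ put
\[
H^m(\eta)=f(m+\eta)-f(m)-\nabla f(m)\cdot\eta .
\]
The covariance of $f(m+s\eta)$ and $f(m+s'\eta')$ is $N\xi(q+ss'\eta\eta'^\T)$. Comparing coefficients in $s,s'$ shows that $H^m$ is centered with covariance $N\xi_q(\eta\eta'^\T)$, and independent of the component of $\nabla f(m)$ orthogonal to the rows of $m$. As a measurable function of that component, choose a subspace $\cV(m)\subset\R^N$ of dimension $d=N-2n$ that is orthogonal to the rows of $m$ and of $\nabla f(m)$. Then $f(m+\eta)=f(m)+H^m(\eta)$ whenever the rows of $\eta$ lie in $\cV(m)$.

For $1\le\ell\le d/n$ consider stacked matrices $\eta=(\eta_1;\dots;\eta_\ell)\in\R^{\ell n\times N}$ with rows in $\cV(m)$ and $\eta\eta^\T=I_\ell\otimes D$. Let $\mu^{\ell,m}$ be the invariant probability measure on them. Denoting barycenters by a bar, define for $\lambda\ge0$
\begin{align*}
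\Psi_\lambda&=\frac N2\log\det Q+\sup_\nu\Big\{\int f\,d\nu-\KL(\nu|\mu_Q)+\lambda N|\bar\nu|^2\Big\},\\
\Psi_{\ell,\lambda}(m)&=\sup_\rho\Big\{\int\sum_{i=1}^\ell H^m(\eta_i)\,d\rho-\KL(\rho|\mu^{\ell,m})+\lambda N|\bar\rho|^2\Big\}.
\end{align*}
By the Gibbs variational principle these are log-partition functions when $\lambda=0$; in particular $\Psi_0=\log Z_N$. For $\lambda>0$ we have $\lambda N|x|^2=\max_y\{y\cdot x-|y|^2/(4\lambda N)\}$, so
\begin{equation}\label{eq:dual}
\Psi_\lambda=\frac N2\log\det Q+\max_y\Big\{\log\int e^{f(\sigma)+y\cdot\sigma}d\mu_Q-\frac{|y|^2}{4\lambda N}\Big\},
\end{equation}
and similarly for $\Psi_{\ell,\lambda}(m)$. Given $\cV(m)$, the model in $\Psi_{\ell,\lambda}(m)$ has no external field. It has $\ell n$ replicas in dimension $d$, constraint $I_\ell\otimes D$, and mixture
\begin{equation}\label{eq:localmixture}
\zeta(R)=\frac Nd\sum_{i,j=1}^\ell\xi_q(R_{ij}),
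\end{equation}
where the $R_{ij}$ are the $n\times n$ blocks of $R$. The Hessian of $\zeta$ is bounded by $2L$ on $\cR(I_\ell\otimes D)$, and the Hamiltonian has variance $\ell N\xi_q(D)$.

\section{Lower bound}\label{sec:lower}

This section proves one half of Theorem \ref{thm:main}.

\begin{proposition}[TAP lower bound]\label{prop:LB}
We have $\E\big(\sup_{\Plef}\TAP-\log Z_N\big)_+\le CnN\alpha^{1/224}$.
\end{proposition}

\subsection{Free energy without external field}\label{sec:zero}
Here and in Subsection \ref{sec:response} we consider a general model with $r$ replicas in dimension $d\ge r$, and put $a=r/d$. Its constraint satisfies $0<D\le KI$ with $K\ge1$. Its mixture $\zeta$ has Hessian bounded by $2L$ on $\cR(D)$. We write configurations as $\eta=D^{1/2}\tau$ with $\tau\tau^\T=I$. The function $\tilde\zeta(R)=\zeta(D^{1/2}RD^{1/2})$ has Hessian at most $CK^2$ and gradient at most $CK^2\sqrt r$ on $\{\|R\|\le1\}$.

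The Hamiltonian can be written as $J\cdot\Phi(\eta)$, with $J$ a standard Gaussian vector and $\Phi(\eta)\cdot\Phi(\eta')=d\,\zeta(\eta\eta'^\T)$. Set
\[
Z=\int e^{J\cdot\Phi}d\mu_D,\qquad v=d\,\zeta(D)\le CK^2rd,\qquad \Delta=\frac v2-\E\log Z,
\]
and
\[
\Gamma(\zeta,D)=\sup_{0\le A<D}\{\zeta(A)-\cI_D(A)\}.
\]
Both $\Delta$ and $\Gamma$ are non-negative, and $\log Z$ is $\sqrt v$-Lipschitz in $J$. The \emph{planted law} is the law of $\Phi(\eta)+W$ for $\eta\sim\mu_D$; we write $\E_{\rm pl}$ when $J$ has this law. Its density with respect to the law of $W$ is $Ze^{-v/2}$, so
\begin{equation}\label{eq:planted}
\cK(\Phi)=\E_{\rm pl}\log Z-v/2 .
\end{equation}
We realize $\tau=\pi(X)$, where $X$ has independent $N(0,1/d)$ entries. Let $c$ be as in \eqref{eq:wishart}.

\begin{lemma}\label{lem:tangent}
Let $U$ be a bounded vector valued function of $\tau$.
\begin{enumerate}
\item[(a)] Let $0\le B<I$, and let $X'$ be a copy of $X$ such that $(X,X')$ is Gaussian with i.i.d.\ columns and $\E XX'^\T=B$. Then $2\cK(U)\ge\E\,U(\pi(X))\cdot U(\pi(X'))-d\,\cI_I(B)$.
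\item[(b)] Let $Y=U+W$ and $\bar b=\E\big[\E[\tau|Y]\,\E[\tau|Y]^\T\big]$. Then $2\cK(U)\le\E|\E[U|Y]|^2-d\,\cI_I(c^2\bar b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le B<I$ let $M=(I-B)^{-1}-I$ and $V=\sqrt d\,M^{1/2}X$. Since $V$ is Gaussian,
\[
2\cK(V)=d\big(\Tr M-\log\det(I+M)\big)=d\big(M\cdot B-\cI_I(B)\big).
\]
Resampling $X$ conditionally on $V+W$ produces the $X'$ of (a), and $\E|\E[V|V+W]|^2=d\,M\cdot B$. So (a) is \eqref{eq:tangent} with $U$ and $V$ exchanged. For (b) note that $XX^\T$ is independent of $(\tau,Y)$, so that $\E[X|Y]=c\,\E[\tau|Y]$. With $B=c^2\bar b<I$ we get $\E|\E[V|Y]|^2=d\,M\cdot B$, and (b) is \eqref{eq:tangent}.
\end{proof}

To use part (b) we need the overlap to concentrate. Let $U_s=(\Phi,\sqrt{sd}\,\tau)$ and $Y_s=U_s+W$. Let $\langle\cdot\rangle_s$ average over independent samples $\tau,\tau'$ from the conditional law given $Y_s$. Put $x_s=\langle\tau\rangle_s$, $b_s=x_sx_s^\T$ and $\bar b_s=\E b_s$.

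\begin{lemma}[Overlap concentration]\label{lem:overlap}
For some $s\in[0,a^{1/6}]$ we have $\E\langle|\tau\tau'^\T-\bar b_s|^2\rangle_s\le CKra^{1/6}$.
\end{lemma}
\begin{proof}
Let $\eps=a^{1/6}$ and $\delta=a^{1/3}$, and let $\Sigma_s$ be the $rd\times rd$ conditional covariance of $\tau$. By \eqref{eq:IMMSE}, $\frac{\mathrm d}{\mathrm ds}\Tr\bar b_s=d\,\E|\Sigma_s|^2$. Also $0\le\Tr\bar b_s\le r$. Averaging over $[0,\eps]$ we find $s$ with
\begin{equation}\label{eq:goods}
d\,\E|\Sigma_s|^2+\delta^{-1}\Tr(\bar b_{s+\delta}-\bar b_s)\le2r/\eps .
\end{equation}

\emph{Thermal fluctuations.} Let $\bar\Sigma=\langle(\tau-x_s)^\T(\tau-x_s)\rangle_s$. This is the sum of the $r$ diagonal blocks of $\Sigma_s$, so $\E|\bar\Sigma|^2\le r\E|\Sigma_s|^2\le2ra/\eps$. Moreover
\[
\langle|\tau\tau'^\T-b_s|^2\rangle_s=|\bar\Sigma+x_s^\T x_s|^2-|x_s^\T x_s|^2\le|\bar\Sigma|^2+2\sqrt r\,|\bar\Sigma|,
\]
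which has mean at most $Cra^{5/12}$.

\emph{Disorder fluctuations.} For $0\le B\le I$ append to $Y_s$ the observation $\sqrt{\delta d}\,B^{1/2}\tau+W'$. Let $\cL$ and $\cL_B$ be the log-densities of $Y_s$ and of the enlarged observation with respect to the standard Gaussian laws, evaluated at the observations. Relative entropy with respect to a standard Gaussian is at least half the squared mean. Applying this conditionally on $Y_s$,
\[
\E[\cL_B-\cL\,|\,Y_s]\ge\tfrac{\delta d}2\,B\cdot b_s .
\]
Appending a further observation with $I-B$ in place of $B$ yields an experiment equivalent to $Y_{s+\delta}$. So \eqref{eq:tangent}, with $U$ the enlarged signal and $V=U_s$, and conditional Jensen give
\[
\E[\cL_B-\cL]\le\tfrac{\delta d}2\,B\cdot\bar b_{s+\delta}.
\]
With $M=b_s-\bar b_{s+\delta}$ it follows that
\[
\tfrac{\delta d}2\,B\cdot M\le\E[\cL_B-\E\cL_B\,|\,Y_s]-(\cL-\E\cL).
\]
Given $\tau$, the variable $\cL_B$ is a $CK\sqrt{rd}$-Lipschitz function of the noise. By rotation invariance its conditional law does not depend on $\tau$. Hence $\cL_B-\E\cL_B$ is sub-Gaussian with variance proxy $CK^2rd$. Let $B$ range over a $\frac14$-net of $\{0\le B\le I\}$ in operator norm with at most $9^{r^2}$ points. Then $\E\max_BB\cdot M\le CKr\sqrt a/\delta$. On the other hand
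\[
\max_BB\cdot M\ge\Tr M_+-\tfrac14\|M\|_1=\tfrac14\|M\|_1+\tfrac12\Tr M .
\]
By \eqref{eq:goods} we conclude that $\E\|M\|_1\le CKr(\sqrt a/\delta+\delta/\eps)\le CKra^{1/6}$. Since $\|M\|\le1$, we have $\E|b_s-\bar b_s|^2\le\E|M|^2\le\E\|M\|_1$. Adding the two contributions proves the lemma.
\end{proof}

\begin{proposition}[Free energy at high temperature]\label{prop:HT}
We have
\begin{equation}\label{eq:HT}
\Delta^2\le Cvd\,\big(\Gamma(\zeta,D)+K^3ra^{1/6}\big).
\end{equation}
Furthermore, for $0<\theta\le\frac12$ and $u>0$,
\begin{equation}\label{eq:lowertail}
\P\Big(\log Z<\frac v2-\theta v-2\Delta-2u\Big)\le\exp\Big(-\frac{\theta u^2}{4\Delta}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Take $s$ from Lemma \ref{lem:overlap}. By data processing and Lemma \ref{lem:tangent}(b),
\[
\frac2d\cK(\Phi)\le\frac2d\cK(U_s)\le\E\langle\tilde\zeta(\tau\tau'^\T)\rangle_s+sr-\cI_I(c^2\bar b_s).
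\]
The overlap has mean $\bar b_s$, so Taylor's formula and \eqref{eq:wishart} bound the first term on the right by $\tilde\zeta(c^2\bar b_s)+CK^3ra^{1/6}$. Thus $\frac2d\cK(\Phi)\le\Gamma(\zeta,D)+CK^3ra^{1/6}$. By \eqref{eq:planted} and the transport inequality,
\[
\Delta\le\E_{\rm pl}\log Z-\E\log Z\le\sqrt{2v\,\cK(\Phi)},
\]
which gives \eqref{eq:HT}.

Let $Z_t=\int e^{\sqrt t\,J\cdot\Phi}d\mu_D$, with Gibbs average $\langle\cdot\rangle^t$, and let $\Delta(t)=tv/2-\E\log Z_t$. Gaussian integration by parts gives $\Delta'(t)=\frac12\E|\langle\Phi\rangle^t|^2$. Hence $0\le\Delta(t)\le\Delta$ on $[0,1]$, and some $t\in[1-\theta,1]$ satisfies $\E|\nabla_J\log Z_t|^2\le2\Delta/\theta$. By \eqref{eq:convextail}, $\log Z_t\ge tv/2-\Delta-u$ outside an event whose probability is at most the right side of \eqref{eq:lowertail}. Finally $\log Z\ge t^{-1/2}\log Z_t$ by Jensen's inequality.
\end{proof}

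\subsection{With external field}
We return to the original model. The first lemma embeds the recentered model in it, and will also be used for the upper bound.

\begin{lemma}\label{lem:embed}
For all $m$ with $q<Q$, all $1\le\ell\le d/n$ and all $\lambda\in[0,1]$,
\[
\Psi_\lambda\ge f(m)+\lambda N|m|^2+\frac N2\log\det D+\frac1\ell\Psi_{\ell,\lambda}(m)-C(1+\Lambda)nN(\ell\alpha)^{1/4}.
\]
\end{lemma}
\begin{proof}
The disorder is fixed in this proof. Let $\eta\sim\rho$ with $\KL(\rho|\mu^{\ell,m})<\infty$, and put $\tau=(I_\ell\otimes D)^{-1/2}\eta$. Let $\Pi$ be the projection onto $\cV(m)$, and let $G$ be an independent $\ell n\times N$ matrix with independent $N(0,1/N)$ entries. Define
\[
U=(G\Pi G^\T)^{1/2}\tau+G(I-\Pi),\qquad X_i=m+D^{1/2}U_i,\qquad\sigma_i=Q^{1/2}\pi(X_i),
\]
where $U_1,\dots,U_\ell$ are the $n\times N$ blocks of $U$. If $\rho=\mu^{\ell,m}$, then $U$ has the law of $G$. By data processing and superadditivity of relative entropy with respect to a product measure,
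\[
\sum_i\KL(X_i|\gamma_{m,D})\le\KL(\rho|\mu^{\ell,m}).
\]
We have $\E UU^\T=I$ and $\E U_im^\T=0$, so \eqref{eq:entropy} applies to $X_i$. The map $X\mapsto Q^{1/2}\pi(X)$ sends $\gamma_{0,Q}$ to $\mu_Q$. Therefore
\begin{equation}\label{eq:embedKL}
\frac1\ell\sum_i\KL(\sigma_i|\mu_Q)\le\frac1\ell\KL(\rho|\mu^{\ell,m})+\frac N2\log\frac{\det Q}{\det D}.
\end{equation}
As in \eqref{eq:wishart},
\[
\E(U-\tau)(U-\tau)^\T=\E\big((G\Pi G^\T)^{1/2}-I\big)^2+2\alpha I\le C\ell\alpha I .
\]
Thus $\E|X_i-m-\eta_i|^2\le C\ell\alpha n$. Since $m+\eta_i$ satisfies the constraint exactly, \eqref{eq:polar} yields $\E|\sigma_i-m-\eta_i|^2\le Cn\sqrt{\ell\alpha}$. Consequently
\[
\E f(\sigma_i)\ge f(m)+\E H^m(\eta_i)-C\Lambda nN(\ell\alpha)^{1/4},\qquad
|\E\sigma_i|^2\ge|m|^2+|\E\eta_i|^2-Cn(\ell\alpha)^{1/4}.
\]
Use the law of $\sigma_i$ as $\nu$ in the definition of $\Psi_\lambda$, average over $i$ using \eqref{eq:embedKL}, and take the supremum over $\rho$.
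\end{proof}

The matrix $D$ may have eigenvalues of order $n$. Plefka's condition allows us to truncate them.

\begin{lemma}\label{lem:truncate}
Let $m\in\Plef$ and $K\ge1$. Obtain $D'$ from $D$ by lowering to $K$ all eigenvalues above $K$, and put $A=D-D'$ and $q'=q+A$. Then
\[
\log\frac{\det D}{\det D'}\le\frac nK,\qquad\xi_q(A)\le\frac nK,\qquad\Gamma(\xi_{q'},D')\le\frac nK,\qquad 0\le\xi_q(D)-\xi_{q'}(D')\le\frac{4n}{\sqrt K}.
\]
Moreover $\xi_q(D)\le Cn$.
\end{lemma}
\begin{proof}
The first bound follows from $\log x\le x$ and $\Tr D\le n$. For $0\le B<D'$,
\[
\cI_D(A+B)-\cI_{D'}(B)=\log\frac{\det D}{\det D'}-(D'^{-1}-D^{-1})\cdot(D'-B)\le\frac nK .
\]
By \eqref{eq:plef} and \eqref{eq:threeterms},
\[
\xi_q(A)+\nabla\xi_q(A)\cdot B+\xi_{q'}(B)\le\cI_{D'}(B)+n/K,
\]
with non-negative terms on the left. This gives the second and third bounds. For $B=\theta D'$ with $\theta=1/(2\sqrt K)$ we have $\cI_{D'}(B)\le n\theta^2$, and hence $\nabla\xi_q(A)\cdot D'\le3n/\sqrt K$. Now \eqref{eq:threeterms} with $B=D'$ gives the fourth bound. Its case $K=1$ gives $\xi_q(D)\le4n+\frac L2n$.
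\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LB}]
Let $K=\alpha^{-1/24}$, and let $\cN$ be a $\varphi$-net of $\Plef$ for the deterministic function $\varphi=\TAP-f$. By \eqref{eq:net},
\[
\sup_{\Plef}\TAP\le\max_\cN\TAP+\Lambda nN\sqrt\alpha+1 .
\]
For $m\in\cN$ take $A,D',q'$ from Lemma \ref{lem:truncate}, and fix a deterministic $\eta$ with $\eta m^\T=0$ and $\eta\eta^\T=A$. The points $m_\pm=m\pm\eta$ have self-overlap $q'$. Averaging over the sign cancels the gradient term, so Lemma \ref{lem:truncate} gives
\[
\TAP(m)\le\frac12\sum_\pm\big(\TAP(m_\pm)-H^m(\pm\eta)\big)+\frac{CnN}{\sqrt K}.
\]
The Gaussian variables $H^m(\pm\eta)$ have variance at most $nN/K$. So the maximum of their moduli over $\cN$ has mean at most $CnN\sqrt{\log(1/\alpha)/K}$.

Let $v_m=N\xi_{q'}(D')\le CnN$. Lemma \ref{lem:embed} with $\ell=1$ and $\lambda=0$ gives
\[
\TAP(m_\pm)-\log Z_N\le\frac{v_m}2-\Psi_{1,0}(m_\pm)+C(1+\Lambda)nN\alpha^{1/4}.
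\]
Given $\cV(m_\pm)$, the variable $\Psi_{1,0}(m_\pm)$ is the $\log Z$ of Subsection \ref{sec:zero} with $r=n$, constraint $D'$, mixture $\zeta=\frac Nd\xi_{q'}$ and $v=v_m$. By Lemma \ref{lem:truncate}, $\Gamma(\zeta,D')\le n/K+C\alpha n$. So \eqref{eq:HT} gives $\Delta\le CnN\alpha^{1/48}$. Apply \eqref{eq:lowertail} with $\theta=\alpha^{1/144}$, take a union bound and integrate in $u$. We obtain
\[
\E\max_{m\in\cN,\pm}\Big(\frac{v_m}2-\Psi_{1,0}(m_\pm)\Big)_+\le CnN\alpha^{1/144}\sqrt{\log(1/\alpha)} .
\]
All the errors have mean at most $CnN\alpha^{1/224}$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Together with Proposition \ref{prop:LB}, the next result proves Theorem \ref{thm:main}.

\begin{proposition}[TAP upper bound]\label{prop:UB}
We have $\E\big(\log Z_N-\sup_{\Plef}\TAP\big)_+\le CnN\alpha^{1/224}$.
\end{proposition}

\subsection{Response to a field and Plefka's condition}\label{sec:response}
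We work in the setting of Subsection \ref{sec:zero}. Now $\langle\cdot\rangle$ averages over independent samples $\eta,\eta'$ from the Gibbs measure $Z^{-1}e^{J\cdot\Phi}d\mu_D$.

\begin{lemma}\label{lem:LSI}
We have $\Delta\le\frac d2\E\langle\zeta(\eta\eta'^\T)\rangle$. Moreover $\E_{\rm pl}\,g\le\E g+b\sqrt{2\Delta}$ for every $b$-Lipschitz function $g$ of $J$.
\end{lemma}
\begin{proof}
Draw $J$ standard Gaussian, and then $\eta$ from the Gibbs measure. By rotation invariance $\eta$ has law $\mu_D$. Let $\gamma_\eta$ be the law of $\Phi(\eta)+W$ for fixed $\eta$. The conditional law $\rho_\eta$ of $J$ given $\eta$ has density $e^{v/2}/Z$ with respect to $\gamma_\eta$. Hence $\int\KL(\rho_\eta|\gamma_\eta)\,d\mu_D=\Delta$. Apply both inequalities of \eqref{eq:LSI} for each $\eta$ and integrate. The claims follow because $|\nabla_J\log Z|^2=d\,\langle\zeta(\eta\eta'^\T)\rangle$, while $\int\rho_\eta\,d\mu_D$ is the standard Gaussian law and $\int\gamma_\eta\,d\mu_D$ is the planted law.
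\end{proof}

\begin{lemma}\label{lem:plantedLB}
For $s\in[0,1]$ and $0\le A<D$,
\[
\frac2d\,\cK\big((\Phi,\sqrt{sd}\,\eta)\big)\ge\zeta(A)-\cI_D(A)+s\Tr A-CK^2r\sqrt a .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:tangent}(a) with $B=D^{-1/2}AD^{-1/2}$. Here $U(\tau)\cdot U(\tau')=d\,\chi(\tau\tau'^\T)$ with $\chi(R)=\tilde\zeta(R)+sD\cdot R$. The function $\chi$ is $CK^2\sqrt r$-Lipschitz on $\{\|R\|\le1\}$, and $\chi(B)=\zeta(A)+s\Tr A$. We have $\E|XX'^\T-B|^2\le2ra$, $\E|X-\pi(X)|^2\le2ra$ and $\E\|X\|^2\le C$. Therefore $\E|\pi(X)\pi(X')^\T-B|\le C\sqrt{ra}$, and the claim follows.
\end{proof}

The largest net gain from a linear field with a quadratic cost is measured by
\[
\Theta=\max_y\Big\{\log\int e^{J\cdot\Phi(\eta)+y\cdot\eta}d\mu_D-\frac{K|y|^2}{4d}\Big\}\ge\log Z .
\]
If this gain is small, then Plefka's inequality can fail only for small $A$.

\begin{proposition}\label{prop:response}
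Suppose that $\E\Theta-\E\log Z\le\eps rd$ for some $\eps\ge a$. Then every $0\le A<D$ with $\zeta(A)\ge\cI_D(A)$ satisfies $\Tr A\le CK^2\eps^{1/4}r$.
\end{proposition}
\begin{proof}
We may assume $\eps\le1$. For every $y$ we have $\langle e^{y\cdot\eta}\rangle\le\exp(\Theta-\log Z+K|y|^2/(4d))$. Take $y=K^{-1}\sqrt d\,B\eta'$, where $B$ is an $r\times r$ standard Gaussian matrix. Then $K|y|^2/(4d)\le|B|^2/4$. Averaging over $B$ and $\eta'$ gives
\[
\Big\langle\exp\Big(\frac d{2K^2}|\eta\eta'^\T|^2\Big)\Big\rangle\le2^{r^2/2}e^{\Theta-\log Z}.
\]
By Jensen's inequality $\E\langle|\eta\eta'^\T|^2\rangle\le4K^2\eps r$. Since $|\zeta(R)|\le L|R|^2$, Lemma \ref{lem:LSI} gives $\Delta\le CK^2\eps rd$. As $\Theta$ is $\sqrt v$-Lipschitz in $J$, the same lemma gives
\[
\E_{\rm pl}\Theta\le\E\Theta+\sqrt{2v\Delta}\le\frac v2+CK^2\sqrt\eps\,rd .
\]
Now let $\eta\sim\mu_D$ and $J=\Phi(\eta)+W$, and let $W'$ be an independent standard Gaussian matrix. By Jensen's inequality in $W'$, and then the definition of $\Theta$ with $y=sd\,\eta$,
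\begin{align*}
\cK\big((\Phi,\sqrt{sd}\,\eta)\big)
&=\E\log\int e^{J\cdot\Phi(\eta')-\frac v2+(sd\,\eta+\sqrt{sd}\,W')\cdot\eta'-\frac{sd}2\Tr D}\,d\mu_D(\eta')\\
&\le\E\log\int e^{J\cdot\Phi(\eta')+sd\,\eta\cdot\eta'}d\mu_D(\eta')-\frac v2
\ \le\ \E_{\rm pl}\Theta+\frac{K^2s^2rd}4-\frac v2 .
\end{align*}
Comparison with Lemma \ref{lem:plantedLB} yields $s\Tr A\le CK^2r(\sqrt\eps+s^2)$. Take $s=\eps^{1/4}$.
\end{proof}

\subsection{Upper bound in terms of orthogonal copies}
We return to the original model and fix
\[
K=\lambda^{-1}=\alpha^{-1/224},\qquad\ell=\lceil\alpha^{-1/3}\rceil .
\]
Let $\cN$ be a $\varphi$-net of $T=\{m:0<D\le KI\}$ for $\varphi(m)=N\log\det D$. The next lemma is a converse to Lemma \ref{lem:embed} in which the recentered model receives no reward.

\begin{lemma}\label{lem:project}
For every realization of the disorder there is an $m\in\cN$ with
\[
\Psi_\lambda\le f(m)+\lambda N|m|^2+\frac N2\log\det D+\frac1\ell\Psi_{\ell,0}(m)+C(1+\Lambda)nN(\ell K\alpha)^{1/4}.
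\]
\end{lemma}
\begin{proof}
The disorder is fixed in this proof. Let $y$ be a maximizer in \eqref{eq:dual}, and let $\nu$ be proportional to $e^{f(\sigma)+y\cdot\sigma}d\mu_Q$. Put $m_*=\bar\nu$. The first and second order conditions say that $y=2\lambda Nm_*$ and that the covariance of $\nu$ is at most $K/(2N)$ in operator norm. In particular
\begin{equation}\label{eq:attained}
\Psi_\lambda=\frac N2\log\det Q+\int f\,d\nu-\KL(\nu|\mu_Q)+\lambda N|m_*|^2 .
\end{equation}
The covariance bound also gives $D_*:=Q-m_*m_*^\T=\int(\sigma-m_*)(\sigma-m_*)^\T d\nu\le KI$.

\emph{Choice of $m$.} Let $S$ and $c$ be as in \eqref{eq:wishart} with $(r,d)=(n,N)$, and let $\hat D=Q-c^2m_*m_*^\T>0$. Since $D_*\le\hat D$ and $D_*\le KI$,
\[
\Tr(\hat D-KI)_+\le\Tr(\hat D-D_*)\le2\alpha n .
\]
Add to $cm_*$ a matrix whose rows are orthogonal to those of $m_*$ and have Gram matrix $(\hat D-KI)_+$. The result lies in $T$, within distance $\sqrt{3\alpha n}$ of $m_*$, and has $\log\det D\ge\log\det\hat D-2\alpha n$. By \eqref{eq:net} there is thus an $m\in\cN$ with
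\begin{equation}\label{eq:choicem}
|m-m_*|\le C\sqrt{\alpha n},\qquad\log\det\hat D\le\log\det D+3\alpha n .
\end{equation}

\emph{Entropy.} Let $\sigma_1,\dots,\sigma_\ell\sim\nu$ and copies $S_1,\dots,S_\ell$ of $S$ be independent, and put $X_i=Q^{1/2}S_i^{1/2}Q^{-1/2}\sigma_i$. This operation sends $\mu_Q$ to $\gamma_{0,Q}$. Also $\E X_i=cm_*$ and $\E X_iX_i^\T=Q$. By data processing and \eqref{eq:entropy},
\[
\KL(X_i|\gamma_{cm_*,\hat D})\le\KL(\nu|\mu_Q)-\frac N2\log\frac{\det Q}{\det\hat D}.
\]
Let $\Pi$ be the projection onto $\cV(m)$, and let $V$ be the stack of the blocks $V_i=(X_i-cm_*)\Pi$. Let $\rho$ be the law of $\eta=(I_\ell\otimes D)^{1/2}\pi(V)$. If the $X_i$ had law $\gamma_{cm_*,\hat D}$, then $\rho$ would equal $\mu^{\ell,m}$. So by \eqref{eq:choicem},
\begin{equation}\label{eq:projectKL}
\frac1\ell\KL(\rho|\mu^{\ell,m})\le\KL(\nu|\mu_Q)-\frac N2\log\frac{\det Q}{\det D}+2\alpha nN .
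\end{equation}

\emph{Energy.} Let $V^0$ be the stack of the blocks $V^0_i=\sigma_i-m_*$. The covariance bound gives $\E|V_i^0x^\T|^2\le K\alpha|x|^2$ for every fixed matrix $x$ with $N$ columns. In particular $\E|V_i^0(I-\Pi)|^2\le2K\alpha n$. Since $\E|X_i-\sigma_i|^2\le2\alpha n$ by \eqref{eq:wishart}, we get $\E|V_i-V_i^0|^2\le CK\alpha n$.

The off-diagonal blocks of $V^0V^{0\T}-I_\ell\otimes D_*$ are $V_i^0V_j^{0\T}$, with independent factors. The diagonal blocks equal $-V_i^0m_*^\T-m_*V_i^{0\T}$, because $\sigma_i\sigma_i^\T=Q$. Each block thus has mean squared norm at most $4K\alpha n$, and Cauchy--Schwarz gives
\[
\E\|V^0V^{0\T}-I_\ell\otimes D_*\|_1\le2\ell n\sqrt{\ell K\alpha}.
\]
By the second inequality of \eqref{eq:polar} and by \eqref{eq:choicem}, we may replace $V^0$ by $V$ and $D_*$ by $D$ at the cost of a constant factor. The first inequality of \eqref{eq:polar} then gives $\E|V-\eta|^2\le C\ell n\sqrt{\ell K\alpha}$. Altogether
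\[
\frac1\ell\sum_i\E|\sigma_i-m-\eta_i|^2\le Cn\sqrt{\ell K\alpha},
\]
and therefore
\[
\int f\,d\nu\le f(m)+\frac1\ell\sum_i\E H^m(\eta_i)+C\Lambda nN(\ell K\alpha)^{1/4}.
\]
Insert this, \eqref{eq:projectKL} and $|m_*|^2\le|m|^2+Cn\sqrt\alpha$ in \eqref{eq:attained}.
\end{proof}

\subsection{Location of the maximizer}
Every magnetization can be moved into the Plefka set in one explicit step.

\begin{lemma}\label{lem:move}
Let $m\in T$, and let $A$ maximize $\xi_q-\cI_D$ on $\{0\le A<D\}$. Let $m'=m+\eta$, where $\eta m^\T=0$ and $\eta\eta^\T=A$. Then $m'\in\Plef$, and
\[
\TAP(m')\ge\TAP(m)-CK(1+\Lambda)N\sqrt{n\Tr A}.
\]
\end{lemma}
\begin{proof}
The maximum exists because $\cI_D(A)\to\infty$ as $\det(D-A)\to0$. We first show that the gradient
\[
M=\nabla\xi_q(A)-(D-A)^{-1}+D^{-1}
\]
vanishes, even if $A$ is singular. Optimality gives $M\le0$ and $M\cdot A=0$, hence $AM=0$. For $x\in\R^n$ the vector $w=DMx$ satisfies $AD^{-1}w=0$, that is $(D-A)^{-1}w=D^{-1}w$. So $w^\T Mw=w^\T\nabla\xi_q(A)w\ge0$. As $M\le0$ this forces $Mw=0$. Thus $MDM=0$, and $M=0$.

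Recall $\phi(x)=\xi(x)+\log\det(Q-x)$, and note that
\[
\xi_q(B)-\cI_D(B)=\phi(q+B)-\phi(q)-\nabla\phi(q)\cdot B .
\]
The identity $M=0$ says that $\nabla\phi(q+A)=\nabla\phi(q)$. Maximality of $A$ then says that $\phi$ lies below its tangent plane at $q+A$ on $\{q+A\le x<Q\}$. Hence $m'\in\Plef$.

From $M=0$ we get $\nabla\xi_q(A)\cdot(D-A)=\Tr D^{-1}A$. By \eqref{eq:threeterms} and $\xi_q(A)\ge\cI_D(A)$,
\[
\log\frac{\det(D-A)}{\det D}+\xi_{q+A}(D-A)-\xi_q(D)=-\cI_D(A)-\xi_q(A)-2\Tr D^{-1}A\ge-2\xi_q(A)-2\Tr D^{-1}A .
\]
Here $\xi_q(A)\le\frac L2K\Tr A$ and $\Tr A\le n$. Also
\[
(\Tr D^{-1}A)^2\le n|D^{-1/2}AD^{-1/2}|^2\le2n\,\cI_D(A)\le nLK\Tr A .
\]
Finally $f(m')\ge f(m)-\Lambda N\sqrt{n\Tr A}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:UB}]
For deterministic $m\in\cN$ and $\kappa\in\{0,\lambda\}$ let $\psi_\kappa(m)=\E\Psi_{\ell,\kappa}(m)$. Given $\cV(m)$, the variable $\Psi_{\ell,\kappa}(m)$ is distributed as a Lipschitz function of a standard Gaussian vector, and this law does not depend on $\cV(m)$. The squared Lipschitz constant is at most $\ell N\xi_q(D)\le C\ell KnN$. Therefore
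\[
\cE_0=\frac1{\ell nN}\max_{m\in\cN,\ \kappa\in\{0,\lambda\}}|\Psi_{\ell,\kappa}(m)-\psi_\kappa(m)|
\quad\text{satisfies}\quad\E\cE_0\le C\sqrt{K\log(1/\alpha)/\ell}.
\]
Put $\cE=\cE_0+C(1+\Lambda)(\ell K\alpha)^{1/4}$ with $C$ large, so that $\E\cE\le C\sqrt K\alpha^{1/7}$. Let $m$ be the point from Lemma \ref{lem:project}. That lemma and Lemma \ref{lem:embed} give
\begin{equation}\label{eq:sandwich}
\frac{\psi_\lambda(m)}\ell-\cE nN\le\Psi_\lambda-f(m)-\lambda N|m|^2-\frac N2\log\det D\le\frac{\psi_0(m)}\ell+\cE nN .
\end{equation}
By Jensen's inequality $\psi_0(m)\le\frac{\ell N}2\xi_q(D)$. Since $\log Z_N\le\Psi_\lambda$, the upper bound in \eqref{eq:sandwich} implies
\begin{equation}\label{eq:almost}
\log Z_N\le\TAP(m)+(\lambda+\cE)nN .
\end{equation}

The two sides of \eqref{eq:sandwich} also show that $\psi_\lambda(m)-\psi_0(m)\le2\cE\ell nN$. Consider the model \eqref{eq:localmixture} for the realized value of $m$, with fresh disorder. It has $r=\ell n$ and $a\le4\alpha^{2/3}$. We have $\E\log Z=\psi_0(m)$, and $\E\Theta\le\psi_\lambda(m)$ because $d\le N$. So Proposition \ref{prop:response} applies with $\eps=4\cE+a$. Let $A$ be as in Lemma \ref{lem:move}. Then
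\[
\zeta(I_\ell\otimes A)\ge\ell\,\xi_q(A)\ge\ell\,\cI_D(A)=\cI_{I_\ell\otimes D}(I_\ell\otimes A),
\]
and hence $\Tr A\le CK^2\eps^{1/4}n$. By \eqref{eq:almost} and Lemma \ref{lem:move},
\[
\log Z_N\le\sup_{\Plef}\TAP+nN\big(\lambda+\cE+CK^2(1+\Lambda)\eps^{1/8}\big).
\]
By the Cauchy--Schwarz and Jensen inequalities, $\E[(1+\Lambda)\eps^{1/8}]\le C(\E\eps)^{1/8}\le CK\alpha^{1/56}$. Since $K^3\alpha^{1/56}=\lambda=\alpha^{1/224}$, the proof is complete.
\end{proof}

\section{Optimality and the thickened constraint}\label{sec:last}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
(a) By Remark \ref{rem:SK} we have $0\in\Plef$, and $\TAP(0)=\frac{\beta^2}2nN$. With $J_2$ the $N\times N$ disorder matrix,
\[
H_N(\sigma)=\beta\sqrt N\,J_2\cdot(\sigma^\T\sigma-\alpha I)+\beta\sqrt N\alpha\Tr J_2 .
\]
The last term is centered and does not depend on $\sigma$. The matrix $\sigma^\T\sigma$ is a projection of rank $n$, so $|\sigma^\T\sigma-\alpha I|^2=n(1-\alpha)$. Jensen's inequality gives $\E\log Z_N\le\frac{\beta^2}2nN(1-\alpha)$.

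(b) Use the setting of Subsection \ref{sec:zero} with $\zeta=\xi$, $D=Q$, $r=n$, $d=N$ and $K=n$. Then $\Delta=\TAP(0)-\E\log Z_N$, and $\Gamma(\xi,Q)>0$ by assumption. Lemma \ref{lem:plantedLB} with $s=0$, the identity \eqref{eq:planted} and Lemma \ref{lem:LSI} give
\[
\frac N2\big(\Gamma(\xi,Q)-o(1)\big)\le\cK(\Phi)\le\sqrt{2N\xi(Q)\Delta}.
\]
So $\Delta/N$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thick}]
Under $d\sigma$ the matrix $Q^{1/2}\pi(\sigma)$ has law $\mu_Q$ and is independent of $\sigma\sigma^\T$. On $Q_\eps$ it is within distance $n\sqrt\eps$ of $\sigma$, by \eqref{eq:polar}. By Lemma \ref{lem:regular} it follows that
\[
\E\Big|\frac1N\log\int_{Q_\eps}e^fd\sigma-\frac1N\log\int e^fd\mu_Q-\frac1N\log\int_{Q_\eps}d\sigma\Big|=O(\sqrt\eps),
\]
uniformly in $N$. The volume estimate \cite[Lemma 3.1]{BFK} shows that
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\Big|\frac1N\log\int_{Q_\eps}d\sigma-\frac12\log\det Q\Big|=0 .
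\]
The claim now follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
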